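\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Time-optimal access and conversion of surface acoustic wave phonons by a skyrmion qubit at any coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multimode surface acoustic wave (SAW) cavity can store the state of a skyrmion qubit if its modes can be addressed one at a time. Plain resonant or sideband addressing fails when the coupling $g$ approaches the mode spacing. We solve the addressing problem for one excitation without expanding in $g$. For an arbitrary spectrum, finding the best modulation of the qubit frequency is a convex problem. For many equally spaced modes with round-trip time $\tau$, we obtain the optimal fidelity for every duration and coupling, including phonon loss at least as fast as qubit decay. When $g$ exceeds $0.19$ of the spacing, perfect transfer between the qubit and one mode takes $\tau+2\ln2/(g^2\tau)$, and no local drive, ancilla or feedback is faster. At stronger coupling, a phonon can be moved between two modes in $\tau+(2+4\ln2)/(g^2\tau)$, which is optimal for modes that are not neighbors. Without loss, both operations are exact for any finite number of modes and need no tunable coupler.
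\end{abstract}
\maketitle

{\it Introduction.---}
Hybrid quantum devices divide processing and storage between different physical systems. Multimode resonators suit this division, because one qubit can reach many storage modes~\cite{Naik,Hann,Yang}. SAW cavities are especially compact, and their coupling to a qubit can exceed their mode spacing~\cite{Moores}. Magnetic skyrmions have meanwhile been proposed as nanoscale qubits that respond to both electric and magnetic fields~\cite{Psaroudaki}.

Chen, Peng, and Liu~\cite{Chen} combined the two systems. They predicted strong coupling to many modes and proposed to address and couple these modes by modulating the qubit frequency. Their scheme keeps only resonant terms, which requires couplings well below the mode spacing. However, their single-phonon coupling is four times that spacing. A later study of smaller skyrmions found weaker couplings~\cite{Li}, so the whole range is of interest.

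Pulse shaping with tunable couplers offers a partial remedy~\cite{CZKM,He,Groblacher}. A flying photon can be caught by first using the maximal coupling and then canceling the reflection~\cite{Chatterjee}. Wong and Jiang~\cite{Wong} made this capture perfect by recycling the reflection in a second pass, and found the coupling threshold $2\ln2$ for a square pulse. Most recently, Deng {\it et al.}~\cite{Deng} took the product of coupling and qubit amplitude as the design variable. They characterized the realizable pulses and constructed exact transfers, including storage in one mode. They also showed that exact emission into an ideal delay line takes more than one round trip. To our knowledge, the best performance at a given coupling, for any number of passes, has remained open.

Here we determine it for the Hamiltonian and the control of Ref.~\cite{Chen}. We use the design variable of Ref.~\cite{Deng}, and the two-pass case of our access pulse is the strategy of Refs.~\cite{Chatterjee,Wong}. The new results are the convexity of the problem, its solution at all couplings, exactness in finite cavities with a fixed coupling, a matching bound for arbitrary local control, and the fastest mode conversion. Proofs are given in the Supplemental Material (Secs.~S1--S6).

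{\it Theoretical model.---}
With $\hbar=1$ and in the rotating-wave approximation, the Hamiltonian is~\cite{Chen}
\begin{align}
H={}&[\omega_q+h(t)]\sigma_{11}+\sum_m\omega_m b_m^\dagger b_m\nonumber\\
&+\sum_m g_m(b_m\sigma_{10}+\text{H.c.}).
\end{align}
Here $\sigma_{ij}=|i\rangle\langle j|$ acts on the skyrmion, $b_m$ annihilates a phonon, and $h(t)$ is set by the longitudinal magnetic field. We impose no prior limit on the size or speed of $h$. The couplings are constant, and we choose $g_m>0$. The qubit and the modes decay into zero-temperature baths at rates $\Gamma_{sk}$ and $\gamma_m$. We assume $\kappa_m=\gamma_m-\Gamma_{sk}\ge0$, as holds for the parameters of Ref.~\cite{Chen}.

The system contains at most one excitation. The vacuum is stationary, so transferring this excitation transfers an arbitrary qubit state, up to a known phase. Let $\Delta_m=\omega_m-\omega_0$, $\dot\theta=\omega_q+h-\omega_0$, and $u=e^{i\theta}$. Write the qubit amplitude as $e^{-i\omega_0t-i\theta-\Gamma_{sk}t/2}\alpha$ and the mode amplitudes as $ie^{-i\omega_mt-\Gamma_{sk}t/2}\beta_m$. Then
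\begin{equation}
\dot\alpha=uE,\qquad
\dot\beta_m=-\frac{\kappa_m}{2}\beta_m-g_me^{i\Delta_mt}s,
\label{eom}
\end{equation}
with the field $E=\sum_mg_me^{-i\Delta_mt}\beta_m$ and the source $s=u^*\alpha$. Fast modulation averages $u$ to any value with $|u|\le1$; the Bessel factor of a sideband is an example. We call such $u$ a relaxed control~\cite{Warga}.

The amplitudes $\beta_m$ are affine in $s$. Therefore $p=|\alpha|^2$, given by
\begin{equation}
p(t)=1-\sum_m|\beta_m(t)|^2-\sum_m\kappa_m\int_0^t|\beta_m|^2dt',
\label{pop}
\end{equation}
is a {\it concave} functional of $s$.

{\bf Result 1.} Consider any finite set of modes.

(i) A source is produced by a relaxed control if and only if
\begin{equation}
|s(t)|^2\le p(t)\quad\text{almost everywhere}.
\label{adm}
\end{equation}
These admissible sources form a convex, weakly compact set.

(ii) Frequency modulation alone approximates every such trajectory of $\beta$ and $p$ arbitrarily well.

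(iii) Suppose there is no loss, the mode frequencies are distinct, and $s$ is smooth with $|s|^2<p$ on some interval. Then a bounded, piecewise continuous $h(t)$ reproduces $\beta(T)$ exactly, in the same time $T$.

The criterion (\ref{adm}) is the one-qubit form of that in Ref.~\cite{Deng}. Its convexity is what solves the optimization. Reading a phonon maximizes the concave quantity $p(T)$, and writing one maximizes the real part of an overlap that is linear in $s$. Every local optimum in $s$ is thus global, whatever the spectrum. Writing follows from reading by reversing $h(t)$ in time, since $H$ and the decay matrix are symmetric.

{\it Strong coupling.---}
We now take $\Delta_m=m\Delta$ and equal decay rates $\gamma_m=\gamma$, with $\kappa=\gamma-\Gamma_{sk}$. Define
\begin{equation}
\tau=2\pi/\Delta,\qquad \Gamma=g^2\tau .
\end{equation}
The addressed modes have coupling $g$, and all others have $g_m\le g$. The {\it infinite comb} contains every integer $m$, all with coupling $g$.

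Its phonon profile $f(x,t)=e^{\kappa t/2}\sum_m\beta_m(t)e^{-im\Delta x}$ has period $\tau$ in $x$. Equation~(\ref{eom}) gives, for $t-\tau<x\le t$,
\begin{equation}
f(x,t)=f_0(x)-g\tau\sum_{n\ge0}e^{\kappa(x-n\tau)/2}s(x-n\tau),
\label{loop}
\end{equation}
where $f_0$ is the initial profile and $s=0$ at negative times. The cavity is a loop of time bins, each of which visits the qubit once per round trip.

Removing or weakening an initially empty mode can only increase $p$ in Eq.~(\ref{pop}). Hence {\it a source that is admissible for the infinite comb is admissible for every finite cavity}. Conversely, as modes of coupling $g$ are added to fill the comb, the optimal fidelities and times converge monotonically to those of the infinite comb (Sec.~S2). Its optimum is therefore the best guarantee that holds for every number of modes.

{\it Skyrmion qubit accessing individual phononic modes.---}
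Let one phonon initially occupy any superposition of modes, with profile $f_0$. This includes the two-mode access of Ref.~\cite{Chen}. For a function $a\ge0$ that vanishes at negative times, define
\begin{align}
W(x)&=g\tau\sum_{n\ge0}e^{\kappa(x-n\tau)/2}a(x-n\tau),\nonumber\\
Q(t)&=\frac1\tau\int_{t-\tau}^t\Big[|f_0|^2-(|f_0|-W)_+^2\Big]dx,\nonumber\\
\Phi[a](t)&=e^{-\kappa t}Q(t)+\kappa\int_0^te^{-\kappa t'}Q(t')\,dt',
\label{Phi}
\end{align}
where $(z)_+=\max(z,0)$.

{\bf Result 2.} Let $a$ be the largest solution of $a^2=\Phi[a]$. It is the decreasing limit of $a_0=1$, $a_{k+1}=\sqrt{\Phi[a_k]}$. In the infinite comb, the largest probability of reading the phonon in time $T$ is
\begin{equation}
F(T)=e^{-\Gamma_{sk}T}a(T)^2 .
\label{F}
\end{equation}
One source attains this value for all $T$: it removes from each bin as much amplitude as Eq.~(\ref{adm}) allows. In every finite cavity the same source gives at least $F(T)$.

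For a single mode ($f_0=1$) and no loss, the solution is explicit. The minimum time for perfect transfer is
\begin{equation}
T_{\rm acc}=\tau+t_1,
\end{equation}
where $t_1$ is the first positive root of
\begin{equation}
\sum_{0\le n\le t/\tau}\int_0^{\Gamma(t-n\tau)}e^{-y/2}L_n(y)\,dy=1
\label{Lag}
\end{equation}
and $L_n$ are the Laguerre polynomials. This holds at every coupling. When $\Gamma\tau\ge2\ln2$, that is, $g\gtrsim0.188\Delta$, only $n=0$ contributes:
\begin{equation}
T_{\rm acc}=\tau+\frac{2\ln2}{g^2\tau}.
\label{Tacc}
\end{equation}
With $r(x)=2e^{-\Gamma x/2}-1$, the optimal source is then
\begin{equation}
g\tau\,s(t)=\begin{cases}
1-r(t),&0<t<t_1,\\
1,&t_1<t<\tau,\\
r(t-\tau),&\tau<t<\tau+t_1 .
\end{cases}
\label{pulse}
\end{equation}

Result 1(iii) applies at every coupling. A bounded frequency modulation therefore reads or writes the chosen mode perfectly in time $T_{\rm acc}$, for any finite number of modes, and leaves all other modes exactly empty.

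The target need not be the most strongly coupled mode. If $g_m\le\rho g$ with $1\le\rho<\sqrt2$, perfect access is still possible in the time $T_{\rm acc}$ evaluated at the coupling $g\sqrt{2-\rho^2}$ (Sec.~S3).

Transverse drives could create extra excitations and so might evade this analysis. At strong coupling they give no advantage.

{\bf Result 3.} In the lossless infinite comb, allow a tunable coupling of at most $g$ and an arbitrary time-dependent Hamiltonian on the skyrmion and any finite set of ancillas. Perfectly reading a qubit stored in one mode, with the other modes initially empty, requires
\begin{equation}
T\ge\tau+\min\{\tau,\,2\ln2/\Gamma\}.
\label{univ}
\end{equation}
The same holds for writing that leaves the other modes empty.

Local measurement and feedback are included, since ancillas can hold the outcomes. For $\Gamma\tau\ge2\ln2$, Eq.~(\ref{Tacc}) is thus optimal among all local protocols.

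{\it Phonon-phonon interaction.---}
We next move a phonon from mode $0$ to mode $j$ with a prescribed phase $\vartheta$. The qubit starts and ends in its ground state. The profile must change from $1$ to $\zeta(x)=e^{i\vartheta-ij\Delta x}$.

{\bf Result 4.} Without loss and for $\Gamma\tau\ge2+4\ln2$, a bounded frequency modulation performs this conversion exactly in every finite cavity in the time
\begin{equation}
T_{\rm con}=\tau+\frac{2+4\ln2}{g^2\tau}.
\label{Tcon}
\end{equation}
In the infinite comb, no admissible source is faster if $|j|\ge2$ and $\Gamma\tau\ge4+8\ln2$. The time is also optimal for the sign flip $j=0$, $\vartheta=\pi$.

The qubit first borrows a population $4/(\Gamma\tau)$ from a short stretch of the loop. This is just enough to give each passing bin any phase. It returns the population when that stretch comes around again. The time does not depend on the frequency difference, and equal mode spacing causes no leakage.

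{\it Skyrmion-skyrmion interaction.---}
Consider $N$ skyrmions in a row across the cavity, with couplings $w_lg_m$ and independent modulations. Their total source $s=\sum_lw_ls_l$ obeys $|s|^2\le w^2p$, where $w^2=\sum_lw_l^2$ and $p$ is their total population. Conversely, with equal frequencies and a common modulation, the state $\sum_lw_l|1_l\rangle/w$ acts as one qubit of coupling $wg$.

Result 2 therefore holds with $g\to wg$. For $w_l=1$ and $N\Gamma\tau\ge2\ln2$, one phonon is converted exactly into the entangled $N$-skyrmion W state in the time $\tau+2\ln2/(N\Gamma)$. In the infinite comb, independent modulations cannot shorten this. We make no optimality claim for pairwise exchange between skyrmions, which is treated in Refs.~\cite{Chen,Deng}.

{\it Experimental feasibility.---}
Following Ref.~\cite{Chen}, take eleven modes with $g/2\pi=80$~MHz and $\Delta/2\pi=20$~MHz. Then $\tau=50$~ns and $\Gamma\tau\simeq632$. The following values come from the formulas above and the bounds in Sec.~S6.

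First neglect loss. Tuning the qubit to resonance with the central mode never transfers more than $34\%$ of the population. Equation~(\ref{Tacc}) transfers all of it in $50.11$~ns, and a $5\%$ spread of the couplings adds about $0.01$~ns. Equation~(\ref{Tcon}) gives exact conversion in $50.38$~ns.

A given finite cavity may allow a faster pulse, which Result 1 would find. The possible gain is limited. With eleven modes, perfect access to the central mode needs more than $33$~ns. The phonon-phonon coupling of $10$~MHz quoted in Ref.~\cite{Chen} suggests a $25$~ns transfer between modes $-2$ and $2$, but no modulation reaches a probability of $0.92$ in that time.

Now take $\Gamma_{sk}/2\pi=0.4$~MHz and $\gamma/2\pi=0.51$~MHz. Multiplying the lossless sources by $e^{-\kappa t/2}$ gives a transfer probability of at least $e^{-\gamma T}\simeq0.85$. In the infinite comb, no source reads with probability above $e^{-\Gamma_{sk}\tau}\simeq0.88$.

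The averaging behind Result 1 uses modulation faster than the cavity bandwidth and the collective coupling. The modulation must also remain slow compared with $\omega_0$, and we have not bounded the rate that exactness requires. A weaker coupling eases these demands at little cost: $g=\Delta$ gives $T_{\rm acc}=51.8$~ns. After an operation, the qubit must be decoupled, for example by a large detuning.

{\it Conclusion.---}
Frequency control of one excitation in a multimode skyrmion-SAW system is a convex problem. Its solution replaces approximate addressing by exact access and conversion, and fixes their minimum durations in the many-mode limit. At strong coupling, the access time cannot be improved by any local control. Our results concern one stored excitation, so the conversion is a state transfer and not a general beam splitter. Operations on a register with several occupied modes remain open.

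\section*{Supplemental Material}

{\it S1. Proof of Result 1.---}
(i) Equation~(\ref{eom}) implies Eq.~(\ref{pop}), and $|u|\le1$ implies Eq.~(\ref{adm}).

Conversely, let $s$ satisfy Eq.~(\ref{adm}), with $\beta$ and $p$ defined by Eqs.~(\ref{eom}) and (\ref{pop}). Then $\dot p=2\,\mathrm{Re}(s^*E)$. On each interval where $p>0$, set
\begin{equation*}
\alpha=\sqrt p\,e^{i\varphi},\quad
\dot\varphi=\frac{\mathrm{Im}(s^*E)}{p},\quad
u=\frac{s^*\alpha}{p},
\end{equation*}
matching the initial phase if $p(0)>0$. This gives $|u|\le1$, $u^*\alpha=s$, and $\dot\alpha=uE$. Where $p=0$, set $\alpha=u=0$. The function $\alpha$ is Lipschitz, so Eq.~(\ref{eom}) holds almost everywhere.

For each $t$, $|s(t)|^2-p(t)$ is convex in $s$. The admissible set is thus convex. It is also bounded and closed in $L^2[0,T]$, hence weakly compact.

(ii) For smooth $v$ with $|v|<1$, the function
\begin{equation}
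u_n=\frac{v+e^{int}}{1+v^*e^{int}}
\label{mob}
\end{equation}
is smooth and has modulus one, so it is a frequency modulation. Its mean over the fast phase is $v$, so $u_n\to v$ weakly. Such $v$ are dense among relaxed controls. Bounded, weakly convergent controls give uniformly convergent solutions of Eq.~(\ref{eom}). The phases at the end points can be adjusted on intervals of length $1/n$ without changing the limit.

(iii) Let there be $M$ modes, and let $|s|^2<p$ on $I=[t_a,t_b]$. Use (ii) on $[0,t_a]$ and on $[t_b,T]$. Propagate the initial state forward to $t_a$ and the desired final state backward to $t_b$. As $n\to\infty$, the resulting mode amplitudes approach those of the relaxed trajectory. It remains to join the two states exactly.

On $I$, write $c=e^{-i\theta}\alpha=\sqrt{1-\|\beta\|^2}\,e^{i\chi}$. Any continuous, piecewise smooth phase $\chi$ is produced by $\dot\theta=-\dot\chi+\mathrm{Im}(E/c)$. The modes then obey
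\begin{equation*}
\dot\beta_m=-g_me^{i\Delta_mt}\sqrt{1-\|\beta\|^2}\,e^{i\chi}.
\end{equation*}
The exponentials are linearly independent on $I$. Hence there is a smooth source $s_z$, affine in $z\in\mathbb C^M$ with $s_0=s$, that shifts $\beta(t_b)$ by $z$. On a small closed ball of $z$ it still satisfies $|s_z|^2<p_z$.

Choose $e^{i\chi}$ as in Eq.~(\ref{mob}) with $v=s_z/\sqrt{p_z}$. Adjust $\chi$ on end intervals of length $1/n$, continuously in $z$, to match the phases of $c$ at $t_a$ and $t_b$. By averaging, the mismatch $D_n(z)$ of $\beta(t_b)$ is continuous and tends to $z$ uniformly on the ball. For large $n$, the map $z\mapsto z-D_n(z)$ sends the ball into itself. Brouwer's theorem gives a zero of $D_n$, and normalization then matches $|c|$.

{\it S2. The many-mode limit.---}
Take nested mode sets that increase to $\mathbb Z$, with all couplings equal to $g$. For fixed $s$, the populations $p(t)$ decrease to that of the infinite comb.

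Fix $T$ and a target, which is either a lower bound on $p(T)$ or a prescribed $\beta(T)$ in the first mode set with all other modes empty. The admissible sources that meet the target form nested, convex, weakly compact sets. If all of them are nonempty, so is their intersection, and its elements meet the target in the infinite comb. This proves the convergence of the optimal fidelities.

Without loss, a source can be extended by zero to any later time. The convergence of the minimum times follows.

{\it S3. Proof of Result 2.---}
Parseval's identity gives $\sum_m|\beta_m|^2=e^{-\kappa t}\tau^{-1}\int_{t-\tau}^t|f|^2dx$. For an admissible source, Eq.~(\ref{loop}) gives $|f|\ge(|f_0|-W)_+$, with $W$ built from $\sqrt p$. Inserting this in Eq.~(\ref{pop}) yields $p\le\Phi[\sqrt p]$.

The map $\Phi$ is monotone and at most one. By induction, $a_k$ decreases and $\sqrt p\le a_k$. The limit $a$ solves $a^2=\Phi[a]$ by dominated convergence, and it bounds every other solution in the same way.

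To attain $a$, build $W$ from it and put $V=\min(W,|f_0|)$. Choose
\begin{equation*}
s(t)=\frac{e^{-\kappa t/2}}{g\tau}\,\frac{f_0(t)}{|f_0(t)|}\,[V(t)-V(t-\tau)],
\end{equation*}
with $s=0$ where $f_0=0$. Since $W(t)-W(t-\tau)=g\tau e^{\kappa t/2}a(t)$ and $f_0$ is periodic, $|s|\le a$. The sum in Eq.~(\ref{loop}) telescopes to $|f|=(|f_0|-W)_+$. Thus $p=\Phi[a]=a^2$, and $s$ is admissible.

{\it Single mode.} Let $f_0=1$ and $\kappa=0$. While $W<1$, differentiating $a^2=Q$ for a positive solution gives
\begin{equation*}
\dot a=g-\frac g2\,[W(t)+W(t-\tau)].
\end{equation*}
This is linear, and its Laplace transform in the variable $z$ is
\begin{equation*}
\widetilde W=\frac{\Gamma}{z}\sum_{n\ge0}
\frac{(z-\Gamma/2)^n}{(z+\Gamma/2)^{n+1}}\,e^{-nz\tau}.
\end{equation*}
Inversion gives the left side of Eq.~(\ref{Lag}) for $W(t)$. Such Laguerre series are familiar from multimode emission~\cite{Milonni}.

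While $W<1$ we have $\dot a>0$, so $W$ increases and reaches one at a finite $t_1$. Afterwards, continue the solution by
\begin{equation*}
a^2=1-\frac1\tau\int_{\min(t-\tau,\,t_1)}^{t_1}(1-W)^2dx .
\end{equation*}
This keeps $W>1$ for $t>t_1$, and $a$ first equals one at $\tau+t_1$. For $t_1<t<t_1+\tau$ we have $|s|<a$, so Result 1(iii) applies. If $t_1\le\tau$, then $W=1-r$ up to $t_1=2\ln2/\Gamma$, which gives Eqs.~(\ref{Tacc}) and (\ref{pulse}).

Call this solution $\bar a$. We check that it is the largest one. On $[0,T]$ it exceeds a positive multiple of $t$. The largest solution obeys $a^2\le2g\int_0^ta\,dt'$, so $a\le gt$. Hence $a\le\lambda\bar a$ for some $\lambda\ge1$. Concavity gives $\Phi[\lambda\bar a]\le\lambda\Phi[\bar a]$, so $a\le\sqrt\lambda\,\bar a$. Iterating gives $a\le\bar a$.

{\it Unequal couplings.} Let $\eta^2=2-\rho^2$, and let $s_\eta$ and $a_\eta$ be the solution for the coupling $\eta g$. Apply $s=\eta s_\eta$ to the actual cavity, and put $P=1-|\beta_0|^2$. The other modes hold at most $\rho^2(P-a_\eta^2)$.

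The profile of the auxiliary solution satisfies $0\le f\le1$. With brackets denoting its average over a period,
\begin{equation*}
P=1-\langle f\rangle^2\le2(1-\langle f\rangle)\le2(1-\langle f^2\rangle)=2a_\eta^2 .
\end{equation*}
Therefore $p\ge P-\rho^2(P-a_\eta^2)\ge\eta^2a_\eta^2\ge|s|^2$. The last inequality is strict on an interval, and all modes end empty.

{\it Loss.} Let $s_0$ be an admissible lossless source with population $p_0$. The source $e^{-\kappa t/2}s_0$ multiplies $\beta$ by $e^{-\kappa t/2}$ and gives $p\ge e^{-\kappa t}p_0$. It is thus admissible, and the transfer probability is at least $e^{-\gamma T}$ times its lossless value.

For a single mode, $Q(t)\le\min(t/\tau,1)$. Hence $F\le e^{-\Gamma_{sk}\tau}$ whenever $\Gamma_{sk}\tau\le1$.

{\it S4. Proof of Result 3.---}
The argument adapts the idea behind bounds on the growth of quantum Fisher information~\cite{Wan,Kurdzialek}. Call the skyrmion with its ancillas the node, and purify its initial state.

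The bin operators $b(x)=\tau^{-1/2}\sum_mb_me^{-im\Delta x}$ are canonical on $[0,\tau)$. Mode $0$ has the constant wave function $\phi=\tau^{-1/2}$. During the first round trip, the node meets each bin once. Up to a phase convention, the evolution is the quantum It\^o equation~\cite{HP} with $dB=b(t)dt$ and
\begin{equation*}
C=u\sqrt\Gamma\,\sigma_{01},\qquad G=-iH_{\rm node}-C^\dagger C/2 .
\end{equation*}
Note that $\|C\pm C^\dagger\|\le\sqrt\Gamma$.

Let $\psi_0(t)$ evolve from the phonon vacuum. The one-phonon input evolves into $\psi+\phi\int_t^\tau b^\dagger(x)dx\,\psi_0$, where $\psi(0)=0$ and
\begin{align*}
d\psi_0&=(C\,dB^\dagger+G\,dt)\psi_0,\\
d\psi&=(C\,dB^\dagger+G\,dt)\psi+\phi\,(dB^\dagger-C^\dagger dt)\psi_0 .
\end{align*}
For $t<t_0=\min\{\tau,2\ln2/\Gamma\}$, define the anti-Hermitian field operator $R=\phi\int_0^tr\,(dB^\dagger-dB)$ and the vector $\xi=\psi-R\psi_0$. The rule $dB\,dB^\dagger=dt$ gives
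\begin{align*}
d\xi={}&(C\,dB^\dagger+G\,dt)\xi+\phi(1-r)\,dB^\dagger\psi_0\\
&+\phi\,(rC-C^\dagger)\psi_0\,dt .
\end{align*}
Using $\phi\sqrt\Gamma=g$ and $r\ge0$, we obtain
\begin{align*}
\frac{d\|\xi\|^2}{dt}&=\phi^2(1-r)^2+2\phi r\,\mathrm{Re}\langle\xi|(C-C^\dagger)\psi_0\rangle\\
&\le\phi^2(1-r)^2+2gr\|\xi\| .
\end{align*}
The function $a=(1-r)/(g\tau)$ satisfies this relation with equality in place of $\|\xi\|$. The integrated inequality gives $\|\xi\|=O(t)$, so $\|\xi\|\le\lambda a$ for some $\lambda\ge1$. It then gives $\|\xi\|\le\sqrt\lambda\,a$. Iterating yields $\|\xi\|\le a$.

Now take the quadrature $b(t)+b^\dagger(t)$ of the bin that has just left the node. Its matrix element between the vacuum and one-phonon branches is $\phi+\langle\psi_0|(C+C^\dagger)\psi\rangle$. The operator $(C+C^\dagger)R$ is anti-Hermitian, so $\psi$ may be replaced by $\xi$ in the real part. That real part is at least
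\begin{equation*}
\phi-\sqrt\Gamma\,a(t)=\phi\,r(t)>0 .
\end{equation*}

If $\tau\le T<\tau+t_0$, the bins in $(T-\tau,t_0)$ never meet the node again, so they retain this matrix element. If $T<\tau$, the unvisited bins retain the value $\phi$. In either case the final cavity state depends on the stored qubit, which is incompatible with perfect transfer to the node. Finally, the time reverse of perfect writing is perfect reading.

{\it S5. Proof of Result 4.---}
Put $y=g\tau\sqrt p$. By Eqs.~(\ref{adm}) and (\ref{loop}), a visit can change a bin by any complex number of modulus at most $y$. Parseval's identity gives
\begin{equation*}
y^2=\Gamma\int_0^\tau(1-|f|^2)\,dx .
\end{equation*}
We use $t_1=2\ln2/\Gamma$ and the identity
\begin{equation}
\Gamma\int_0^x(1-r^2)\,dx'=[1-r(x)]^2,\qquad 0\le x\le t_1 .
\label{ramp}
\end{equation}

{\it Construction.} Let $d=2t_1+2/\Gamma\le\tau$. Divide the loop into $A=[0,t_1]$, $B=[t_1,d-t_1]$, $A'=[d-t_1,d]$, and $D=[d,\tau]$. On the first visit, set
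\begin{equation*}
f=\begin{cases}
r(x)&\text{on }A,\\
0&\text{on }B,\\
r(d-x)\,\zeta(x)&\text{on }A',\\
\zeta(x)&\text{on }D .
\end{cases}
\end{equation*}
On the second visit, set $f=\zeta$ on $[0,d]$. The total time is $\tau+d=T_{\rm con}$.

Write $r$ for $r(x)$ on $A$ and for $r(d-x)$ on $A'$. Equation~(\ref{ramp}) gives the following values, with the stages in time order.
\begin{center}
\begin{tabular}{lcc}
Stage & Size of change & $y^2$\\ \hline
$A$, first visit & $1-r$ & $(1-r)^2$\\
$B$, first visit & $1$ & from $1$ to $3$\\
$A'$, first visit & $\le1+r$ & $4-(1-r)^2$\\
$D$ & $\le2$ & $4$\\
$A$, second visit & $\le1+r$ & $4-(1-r)^2$\\
$B$, second visit & $1$ & from $3$ to $1$\\
$A'$, second visit & $1-r$ & $(1-r)^2$
\end{tabular}
\end{center}
Since $(1+r)^2+(1-r)^2\le4$, every change is allowed. The inequality is strict inside $B$. The source is therefore admissible in every finite cavity, and Result 1(iii) applies.

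{\it Optimality.} If $T<\tau$, some bins are never visited and cannot change. Otherwise write $T=\tau+d'$, and suppose $0\le d'<d$.

The bins in $(d',\tau)$ are visited once and have modulus one before and after the visit. Hence $y$ has a constant value $Y$ while they pass. Under the stated conditions, this interval contains a point where $\zeta=-1$, so $Y\ge2$.

Let $f_1(x)$ be the value left in a bin $x<d'$ by its first visit. Result 2 gives $y(x)\le1-r(x)$ for $x\le t_1$, so $|f_1(x)|\ge r_+(x)$. The time-reversed process also starts from a profile of modulus one, so likewise $|f_1(x)|\ge r_+(d'-x)$. Therefore
\begin{align*}
Y^2&=\Gamma\int_0^{d'}(1-|f_1|^2)\,dx\le2\Gamma\int_0^{d'/2}(1-r_+^2)\,dx\\
&<2\Gamma\int_0^{d/2}(1-r_+^2)\,dx=4,
\end{align*}
which is a contradiction.

{\it S6. Bounds for finite cavities.---}
Here there is no loss, and the modes $|m|\le K$ have equal couplings.

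{\it Static resonance.} Take $K=5$ and $g=4\Delta$. One eigenvalue lies in each of the ten gaps between modes. Each corresponding eigenstate has qubit weight at most $(1+8g^2/\Delta^2)^{-1}=1/129$. By the Cauchy-Schwarz inequality, together they contribute at most $\sqrt{10/129}$ to the transfer amplitude.

The two outer eigenvalues $\epsilon$ obey $|\epsilon|\ge g\sqrt{11}$ by the variational principle. Their amplitude on mode $0$ is $g/\epsilon$ times that on the qubit, so they contribute at most $1/\sqrt{11}$. The transfer probability is thus below $(\sqrt{10/129}+1/\sqrt{11})^2<0.34$.

{\it Arbitrary modulation.} Let $\Pi(t)=\sum_{|m|\le K}\Pi_me^{im\Delta t}$ satisfy $|\Pi|\le1$ on $[0,T]$. Since $|s|\le1$, Eq.~(\ref{eom}) gives
\begin{equation}
\Big|\sum_m\Pi_m[\beta_m(T)-\beta_m(0)]\Big|\le gT .
\label{cert}
\end{equation}
For $T=(1-\varepsilon)\tau$, put $\nu=\Delta[t-(T+\tau)/2]$ and use the Chebyshev window
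\begin{equation*}
\Pi=\mathcal T_{2K}\!\left(\frac{\cos(\nu/2)}{\cos(\pi\varepsilon/2)}\right),
\end{equation*}
where $\mathcal T_n$ is the Chebyshev polynomial. Perfect access to mode $0$ requires $\Pi_0\le gT$. For $K=5$ and $T=2\tau/3$, we have $\Pi_0\simeq20.1$, while $gT\simeq16.8$. This gives the $33$~ns bound.

In general, $\Pi\ge-1$ everywhere and $\Pi\ge e^{c_0K\varepsilon}/2$ for $|\nu|\le\pi\varepsilon/2$, with an absolute constant $c_0>0$. Hence $\Pi_0\ge(\varepsilon/4)e^{c_0K\varepsilon}-1$. For $g\tau\ge1$ and $K\ge2$, perfect access therefore requires $T\ge\tau[1-O(\ln(Kg\tau)/K)]$.

For conversion from mode $-2$ to mode $2$ in $T=\tau/2$, use $\Pi=e^{-2i\Delta t}\mathcal T_3(1+2\cos\nu)$. Its coefficients on $m=-5,\dots,1$ have moduli $4,12,21,25,21,12,4$, and $\Pi_2=0$. Equation~(\ref{cert}) gives
\begin{equation*}
25-4\pi\le\sqrt{1827}\,\sqrt{1-|\beta_2(T)|^2},
\end{equation*}
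so $|\beta_2(T)|^2<0.92$.

\end{document}
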